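\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mf{g}}
\newcommand{\fk}{\mf{k}}
\newcommand{\fl}{\mf{l}}
\newcommand{\fn}{\mf{n}}
\newcommand{\fp}{\mf{p}}
\newcommand{\fA}{\mf{A}}
\newcommand{\fB}{\mf{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
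\newcommand{\cG}{\mathcal{G}}
\newcommand{\ox}{\cO_{\XX}}
\newcommand{\oy}{\cO_{\YY}}
\newcommand{\tR}{\tilde{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\res}{res}

\title{The cohomology of automorphic Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the cohomology ring of every automorphic Lie algebra with a simple base Lie algebra, for any genus, any finite symmetry group and any nonempty finite set of poles. The ring is free on explicit generators, and it is the cohomology ring of the identity component of the equivariant gauge group. We also compute the cohomology with adjoint coefficients. In particular we find all central extensions, derivations and infinitesimal deformations, and we prove that these Lie algebras are finitely presented.
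\end{abstract}

\section{Introduction}

An automorphic Lie algebra consists of the maps from a compact Riemann surface to a Lie algebra $\g$ which are meromorphic, have their poles in a given finite set, and commute with the actions of a finite group $\Gamma$. Lombardo and Mikhailov \cite{LM} introduced these algebras to describe symmetry reductions of Lax pairs. In representation theory they are the equivariant map algebras \cite{NSS} of smooth affine curves. Twisted loop algebras, current algebras of Krichever--Novikov type and the Onsager algebra $\mf O$ are all examples.

Much of what is known about their structure comes from explicit bases. For the Riemann sphere we refer to \cite{LS,KLS,Kn}. For complex tori and $\g=\mf{sl}_2$, Knibbeler, Lombardo and Oelen \cite{KLO} showed that one orbit of poles leads to $\mf O$ or to a member of one of two families $\mf C_\tau$ and $\mf S_\tau$; see also \cite{LO}. Duffield, Knibbeler and Lombardo \cite{DKL} described the local structure in any genus. The authors of \cite{KLO} ask about the global structure in positive genus, about higher rank, and about arguments that use geometry in place of bases. They also observe that, in each of their cases, the dimension of the abelianisation is the number of branch points of the quotient map.

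The abelianisation is the first homology group. In this paper we show that the observation is the first instance of a general law: in every degree, the cohomology of an automorphic Lie algebra is a topological invariant of the two actions of $\Gamma$. Cohomology and central extensions of equivariant map algebras are among the open problems listed by Neher and Savage \cite[Section 4]{NSsurvey}. We solve them for smooth curves.

Two special cases are classical. If $\Gamma$ acts by rotations of the affine line, the algebra is parabolic in a twisted loop algebra, and its cohomology follows from the theorem of Garland and Lepowsky \cite{GL}. Slofstra \cite{Sl} treated the truncations of such algebras. If $\Gamma$ is trivial, the cohomology was computed for any affine curve by Teleman \cite{Te}, also with coefficients in evaluation modules, by means of the moduli stack of principal bundles; see also Fishel, Grojnowski and Teleman \cite{FGT}. The second cohomology in that case goes back to Kassel \cite{Kas}. For general $\Gamma$, the first extension groups between simple modules are described in \cite{NSext}. We know of no earlier computation of the cohomology ring for general ramified actions.

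To state the results, let $\XX$ be the Riemann surface with the poles removed, let $\g$ be simple, and put
\[
\fA=(\g\otimes\ox)^\Gamma,\qquad \YY=\XX/\Gamma .
\]
The action of $\Gamma$ on $\XX$ is faithful, and the action on $\g$ is by arbitrary automorphisms, inner or outer. For $y\in\YY$ choose a point $x\in\XX$ above $y$, with stabiliser $\Gamma_x$, and put $\fk_y=\g^{\Gamma_x}$. This is a reductive Lie algebra.

For a reductive Lie algebra $\fk$, let $P(\fk)=\bigoplus_{m\ge1}P_m(\fk)$ be the space of invariant polynomials on $\fk$ without constant term, modulo products of such polynomials. Thus $\dim P_m(\fk)$ is the number of basic invariants of degree $m$. Let $R\subset\YY$ be a nonempty finite set containing the branch points, and let $\tR\subset\XX$ be its preimage. Restriction of polynomials gives maps $\res_x:P(\g)\to P(\g^{\Gamma_x})$, and hence a graded linear map of finite dimensional spaces
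\begin{equation}\label{eq:beta}
\beta:\ W:=\big(H_1(\XX,\tR;\CC)\otimes P(\g)\big)_\Gamma\longrightarrow
\Big(\bigoplus_{x\in\tR}P(\g^{\Gamma_x})\Big)_\Gamma=\bigoplus_{y\in R}P(\fk_y).
\end{equation}
It sends $\gamma\otimes p$ to $\res_{x'}p-\res_xp$ when $\gamma$ is a path from $x$ to $x'$. The subscript $\Gamma$ denotes coinvariants. Finally, let $G$ be the simply connected complex group with Lie algebra $\g$. The \emph{gauge group} $\cG$ is the topological group of continuous $\Gamma$-equivariant maps $\XX\to G$, and $\cG_0$ is its identity component.

\begin{Theorem}\label{thm:main}
There are isomorphisms of graded algebras
\[
H^\bullet(\fA)\ \cong\ \Lambda(\coker\beta)\otimes S(\ker\beta)\ \cong\ H^\bullet(\cG_0;\CC).
\]
Here the parts of $\coker\beta$ and $\ker\beta$ of polynomial degree $m$ have cohomological degree $2m-1$ and $2m-2$ respectively.
\end{Theorem}

On the left is the cohomology of $\fA$ as an abstract complex Lie algebra, with no continuity or grading condition on cochains. On the right is singular cohomology. Table \ref{tab:tori} shows the outcome for the algebras of \cite{KLO}.

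\begin{table}[h!]
\centering
\begin{tabular}{cccc}
Lie algebra & branch points & $\sum_n\dim H^n(\fA)\,q^n$ & $\dim H^2(\fA)$\\
\hline\\[-3.5mm]
$\mf C_\tau$ & 0 & $(1+q^3)/(1-q^2)^2$ & 2\\
$\mf O$ & 2 & $(1+q)/(1-q)$ & 2\\
$\mf S_\tau$ & 3 & $(1+q)/(1-q)^2$ & 5
\end{tabular}
\caption{Cohomology of the automorphic Lie algebras on complex tori with $\g=\mf{sl}_2$.}
\label{tab:tori}
\end{table}

Derivations and deformations are governed by the cohomology with adjoint coefficients. Let $z$ be a coordinate at $x$ in which $\Gamma_x$ acts linearly, and put $\fn_y=(\g\otimes z\CC[z])^{\Gamma_x}$. Define a graded space $\cT^\bullet$ by $\cT^0=0$ and
\begin{align*}
\cT^1&=\{\text{algebraic vector fields on $\YY$ that vanish wherever $\fk_y\neq\g$}\},\\
\cT^j&=\bigoplus_{y\in\YY}\Hom_{\fk_y}\big(H_j(\fn_y),\fk_y\big)\qquad(j\ge2).
\end{align*}
The spaces in the second line can be read off from affine Dynkin diagrams, see Lemma \ref{lem:adjointsummands}.

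\begin{Theorem}\label{thm:adjoint}
There is an isomorphism of graded spaces $H^\bullet(\fA;\fA)\cong H^\bullet(\fA)\otimes\cT^\bullet$. The space $\bigoplus_{j\ge2}\cT^j$ is finite dimensional, and it is zero if all stabilisers $\Gamma_x$ act on $\g$ by inner automorphisms. In that case $H^2(\fA;\fA)=0$ if and only if $\fA$ is perfect.
\end{Theorem}

For $\Gamma=1$ the vanishing of $H^2(\fA;\fA)$ is the known formal rigidity of current algebras \cite{LR,FS}. Our third result holds for a wider class. Call a Lie subalgebra $\fB\subset(\g\otimes\CC(\XX))^\Gamma$ \emph{commensurable} with $\fA$ if $\fA\cap\fB$ has finite codimension in both. The Lax operator algebras \cite{KS} with simple $\g$ are of this kind.

\begin{Theorem}\label{thm:finite}
Every Lie algebra $\fB$ commensurable with $\fA$ is finitely presented, and its trivial module has a resolution by finitely generated free $U(\fB)$-modules. In particular, $H^n(\fB;V)$ is finite dimensional for all $n$ and all finite dimensional modules $V$.
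\end{Theorem}

So the existence of the Dolan--Grady presentation of $\mf O$, and of its analogues of affine type \cite{St}, is a general phenomenon.

The main step is Theorem \ref{thm:tower}. It says that the cohomology rings of the ideals of maps vanishing to order $N$ on $\tR$ converge, as $N\to\infty$, to the polynomial ring $S(W)$. This limit is analogous to the completed cohomology of arithmetic groups \cite{Ca}. The proof filters chains by their order of vanishing along diagonals in the powers of $\XX$. That idea is due to Gelfand and Fuks \cite{Fu}, and Hennion and Kapranov \cite{HK} brought it into algebraic geometry, for vector fields, by means of factorisation algebras. The version given here needs only the Artin--Rees lemma, used as in Deligne's extension by zero \cite{De}. It also gives a new proof of Teleman's computation for $\Gamma=1$.

\section{Setting, notation and first examples}\label{sec:setting}

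All vector spaces and Lie algebras are complex. Throughout, $\XX=X\setminus\mathcal S$, where $X$ is a compact connected Riemann surface with a faithful action of a finite group $\Gamma$, and $\mathcal S$ is a nonempty finite $\Gamma$-stable set. We regard $\XX$ and $\YY$ as smooth affine curves. We write $\ox=\Omega^0_\XX$ and $\Omega^1_\XX$ for the spaces of global algebraic functions and $1$-forms.

\begin{Definition}
Let $\Gamma$ act on a finite dimensional simple Lie algebra $\g$. The associated \emph{automorphic Lie algebra} (aLia) is $\fA=(\g\otimes\ox)^\Gamma$. A set $R\subset\YY$ is \emph{admissible} if it is finite, nonempty and contains the branch points. Given such a set, let $I\subset\ox$ be the ideal of $\tR$ and put
\[
\fA_N=(\g\otimes I^N)^\Gamma\qquad(N\in\ZZ).
\]
For $N\ge1$ these are the \emph{congruence ideals} of $\fA$.
\end{Definition}

An aLia with semisimple $\g$ is a direct sum of aLias of this kind, one for each $\Gamma$-orbit of simple ideals, so nothing is lost by taking $\g$ simple. The algebra $\fA$ is a finitely generated projective $\oy$-module and its bracket is $\oy$-bilinear. Its generic fibre $\fA\otimes_{\oy}\CC(\YY)$ is a form of $\g$.

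\begin{Lemma}\label{lem:congruence}
Every subalgebra $\mf s\subset\fA$ of finite codimension contains $\fA_N$ for some admissible $R$ and some $N$.
\end{Lemma}
\begin{proof}
The kernel $\mf s'$ of the action of $\mf s$ on $\fA/\mf s$ has finite codimension in $\fA$. It therefore spans the generic fibre, which is perfect. So $[\mf s',\fA]$ is an $\oy$-submodule of $\fA$ of full rank, and it lies in $\mf s$. It contains $f\fA$ for some nonzero $f\in\oy$. Take $R$ to contain the zeros of $f$.
\end{proof}

To compute with \eqref{eq:beta}, choose a graph $\Xi\subset\YY$ with vertex set $R$ whose complement is a disjoint union of once punctured discs. It has $|R|-\chi(\YY)$ edges. Pushing away from the punctures retracts $\YY$ onto $\Xi$. This lifts to an equivariant deformation retraction of $\XX$ onto the preimage $\tilde\Xi$, whose edges are permuted freely by $\Gamma$. A choice of one oriented lift of each edge gives
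\begin{equation}\label{eq:W}
W\cong P(\g)^{\oplus(|R|-\chi(\YY))}.
\end{equation}
The following examples illustrate Theorem \ref{thm:main}.

\begin{Example}
Let $\Gamma$ act faithfully on $\g=\mf{sl}_2$, and suppose that there are $r\ge1$ branch points. Let $R$ be the set of these. Each $\fk_y$ with $y\in R$ has dimension $1$, so $\beta=0$ and the Poincar\'e series is
\[
(1+q)^r/(1-q^2)^{r-\chi(\YY)}.
\]
The algebras $\mf O$ and $\mf S_\tau$ arise for $\YY=\CC$ with $r=2$ and $r=3$. If there are no branch points, we take $|R|=1$ and find $(1+q^3)/(1-q^2)^{1-\chi(\YY)}$. For $\mf C_\tau$ the curve $\YY$ is a once punctured torus.
\end{Example}

\begin{Example}
Let the group of order $2$ act on $\XX=\CC^*$ by $z\mapsto z^{-1}$ and on $\mf{sl}_{2n+1}$ by $a\mapsto-a^{T}$. This gives the generalised Onsager algebra of type $A_{2n}^{(1)}$. There are two branch points and one edge, and $\beta:P(\mf{sl}_{2n+1})\to P(\mf{so}_{2n+1})^{\oplus2}$ sends $p$ to $(-\res p,\res p)$. The traces of even powers restrict to a basis and the traces of odd powers restrict to zero. The series is $\prod_{i=1}^n(1+q^{4i-1})/(1-q^{4i})$.
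\end{Example}

\begin{Example}
Let $\XX$ be the Klein quartic minus a free orbit of $\mathrm{PSL}_2(\mathbb F_7)$, and let this group act on $\mf{sl}_3$ through an irreducible representation of dimension $3$. Then $\YY=\CC$. At the three branch points $\fk_y$ is $\mf{gl}_2$, $\CC^2$ and $\CC^2$. The series is $(1+q)^5/\big((1-q^2)(1-q^4)^2\big)$.
\end{Example}

\section{Local aspects of aLias}\label{sec:local}

This section collects the classical results that we use. For a Lie algebra $\mf a$, we write $(C_\bullet(\mf a),\partial)$ for the Chevalley--Eilenberg complex $\Lambda^\bullet\mf a$, and $\partial^*$ for the differential on cochains. Let $\theta$ be the identity map of $\mf a$, viewed as a $1$-cochain with values in the vector space $\mf a$, and put $\Theta=\frac12[\theta,\theta]$. We identify a homogeneous polynomial with its polarisation and evaluate it on cochains using the wedge product.

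We need three facts about a reductive Lie algebra $\fk$, see \cite[Chapters V and VI]{GHV}. The inclusion $(\Lambda\fk^*)^\fk\subset C^\bullet(\fk)$ is a quasi-isomorphism. Nontrivial simple finite dimensional $\fk$-modules have no cohomology. The transgression $p\mapsto p(\theta,\Theta,\dots,\Theta)$ factors through $P(\fk)$ and induces an isomorphism
\begin{equation}\label{eq:Hopf}
\Lambda P(\fk)\cong(\Lambda\fk^*)^\fk .
\end{equation}
The next lemma is due to Hochschild and Serre \cite{HS}.

\begin{Lemma}\label{lem:HS}
Let $\mf q=\fk\ltimes\mf u$ and let $V$ be a finite dimensional $\mf q$-module. Suppose that $\mf u$ and $V$ are sums of simple finite dimensional $\fk$-modules. Then the product map $\Lambda P(\fk)\otimes C^\bullet(\mf q,\fk;V)\to C^\bullet(\mf q;V)$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
The target is the total complex of $C^\bullet(\fk;C^\bullet(\mf u;V))$, and $C^\bullet(\mf q,\fk;V)=C^\bullet(\mf u;V)^\fk$. Each $C^j(\mf u;V)$ is a product of simple finite dimensional $\fk$-modules. So the map is a quasi-isomorphism for each fixed $j$.
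\end{proof}

Now fix $y\in\YY$, a point $x$ above it, and a linearising coordinate $z$ for the cyclic group $\Gamma_x$. Then $t=z^{|\Gamma_x|}$ is a coordinate at $y$. Put
\[
\fl_y=(\g\otimes\CC[z,z^{-1}])^{\Gamma_x},\qquad \fp_y=(\g\otimes\CC[z])^{\Gamma_x}=\fk_y\ltimes\fn_y,
\]
graded by the degree in $z$. The Chinese remainder theorem and averaging over $\Gamma$ give, as in \cite{DKL},
\begin{equation}\label{eq:jets}
\fA/\fA_N\cong\bigoplus_{y\in R}\fp_y/(\fp_y)_{\ge N}.
\end{equation}
We drop the index $y$ for the rest of the section.

By Kac \cite[Theorems 8.3 and 8.5]{Kac}, $\fl$ is the derived algebra of an affine Kac--Moody algebra modulo its centre, and the grading assigns nonnegative degrees to the simple roots. The type is the untwisted affine type of $\g$ if $\Gamma_x$ acts by inner automorphisms, and a twisted type otherwise. Let $\delta$ be the null root and $\varrho$ a Weyl vector. Then $\delta$ has positive degree and $(\varrho|\delta)>0$. Two elements of the root lattice define the same weight of $\fk$ if and only if they differ by an element of $\ZZ\delta$.

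The theorem of Garland and Lepowsky \cite{GL}, see also \cite[Theorem 3.2.7]{Ku}, describes $H_j(\fn)$ as a $\fk$-module graded by the root lattice. It is the direct sum of the simple finite dimensional modules with lowest weights
\[
\lambda_w=\varrho-w\varrho .
\]
Here $w$ runs over the elements of length $j$ in the affine Weyl group that are shortest in their coset $\mathcal W_\fk w$, where $\mathcal W_\fk$ is the Weyl group of $\fk$. The weight $\lambda_w$ determines $w$, and $2(\varrho|\lambda_w)=(\lambda_w|\lambda_w)$. Consequently
\begin{equation}\label{eq:norm}
2(\varrho|\alpha)-(\alpha|\alpha)=2s(\varrho|\delta)\qquad\text{if }\alpha=\lambda_w+s\delta .
\end{equation}

\begin{Lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item For $j\ge1$, the $\fk$-module $H_j(\fn)$ is finite dimensional and has no trivial summand.
\item For a $\fp$-module $V$, the cohomology $H^\bullet(\fp,\fk;V)$ is computed by a functorial complex $D^j(V)=\Hom_\fk(H_j(\fn),V)$. Its differential takes values in $D^\bullet(\fn V)$, and it preserves degrees if $V$ is graded. In particular $H^\bullet(\fp,\fk;\CC)=\CC$.
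\item Let $V$ be a finite dimensional $\fp$-module killed by some $\fp_{\ge N}$. Then $\fn$ acts trivially on its composition factors. If $V$ is semisimple over $\fk$, then $\varinjlim_NH^\bullet(\fp/\fp_{\ge N},\fk;V)=H^\bullet(\fp,\fk;V)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For a trivial summand we can take $\alpha=0$ in \eqref{eq:norm}. Then $s=0$ and $w=1$, which proves the first item.

The relative cochain complex is $\Hom_\fp(U(\fn)\otimes\Lambda^\bullet\fn,V)$. The complex $U(\fn)\otimes\Lambda^\bullet\fn$ is a projective resolution of $\CC$ among graded $\fp$-modules that are sums of simple finite dimensional $\fk$-modules. It is homotopy equivalent to the minimal such resolution, whose terms are $U(\fn)\otimes H_j(\fn)$ and whose differential vanishes modulo $\fn$. This proves the second item.

The first item gives $[\fp,\fn]=\fn$. So the image of $\fn$ in $\mf q=\fp/\fp_{\ge N}$ lies in $[\mf q,\operatorname{rad}\mf q]$, which kills every simple finite dimensional module. By the five lemma, the last claim reduces to the case $\fn V=0$. Its two sides are then computed from the graded dual and the full dual of $\Lambda^\bullet\fn$. They agree because each $H_j(\fn)$ is finite dimensional.
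\end{proof}

\begin{Lemma}\label{lem:adjointsummands}
The dimension of $\bigoplus_{j\ge1}\Hom_\fk(H_j(\fn),\fk)$ is at most the number of simple ideals of $\fk$. The term with $j=1$ is nonzero if and only if $\fk=\g$. The terms with $j\ge2$ vanish if $\Gamma_x$ acts by inner automorphisms.
\end{Lemma}
\begin{proof}
The centre of $\fk$ does not contribute, by Lemma \ref{lem:local}. A simple ideal with lowest root $\alpha$ contributes one dimension for each $w$ as above with $\alpha=\lambda_w+s\delta$ for some $s\in\ZZ$. By \eqref{eq:norm}, $\alpha$ determines $s$ and hence $w$.

If the type is untwisted, $\lambda_w=\alpha-s\delta$ is a real root. Its coroot has height $2(\varrho|\lambda_w)/(\lambda_w|\lambda_w)=1$. So $\lambda_w$ is a simple root and $j=1$.

In any type, if $j=1$ then $\lambda_w$ is a simple root outside $\fk$, and $\lambda_w-\alpha\in\ZZ\delta$ forces $\lambda_w-\alpha=\delta$. The affine diagram is then the extended Dynkin diagram of the simple ideal, so that $\fk=\g$. Conversely, if $\fk=\g$ then $H_1(\fn)\cong\g$.
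\end{proof}

The terms with $j\ge2$ do occur. In type $D^{(2)}_{\ell+1}$, let $\fk\cong\mf{gl}_\ell$ correspond to the interior nodes. For the product $w$ of the two end reflections we have $\lambda_w=\alpha_0+\alpha_\ell=\delta-(\alpha_1+\dots+\alpha_{\ell-1})$, which contributes to $\cT^2$.

\section{Construction of cocycles}\label{sec:cocycles}

The cochains of this section are of Chern--Simons type. Their use for current algebras goes back to Feigin and Loday, see \cite[Section 1]{FGT}.

We identify $P(\g)$ with a $\Gamma$-stable graded space $P$ of invariant polynomials. All its degrees are at least $2$. For $p\in P_m$ define cochains of $\g\otimes\CC(\XX)$ by
\[
\phi_p=p(\theta,\Theta,\dots,\Theta),\qquad \psi_p=(2m-1)\,p(\theta,d\theta,\Theta,\dots,\Theta).
\]
They have degrees $2m-1$ and $2m-2$, and take values in the trivial modules of rational functions and rational $1$-forms. In these formulas $d$ is applied to the values of a cochain and carries no sign.

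\begin{Lemma}\label{lem:CS}
We have $\partial^*\phi_p=0$ and $\partial^*\psi_p=d\phi_p$.
\end{Lemma}
\begin{proof}
We use $\partial^*\theta=-\Theta$, $\partial^*\Theta=0$, $[\theta,\Theta]=0$ and $d\Theta=[\theta,d\theta]$. Invariance of $p$ under $[\theta,\cdot\,]$, applied to $(\theta,\Theta,\dots,\Theta)$, gives $p(\Theta,\dots,\Theta)=0$. This is the first identity.

Put $u=p(d\theta,\Theta,\dots,\Theta)$ and $v=p(\theta,d\Theta,\Theta,\dots,\Theta)$. Invariance applied to $(\theta,d\theta,\Theta,\dots,\Theta)$ gives $v=2u$. Hence $d\phi_p=u+(m-1)v=(2m-1)u$ and $\partial^*\psi_p=(2m-1)(v-u)=(2m-1)u$.
\end{proof}

Consider the chain complex $E=(P^*\otimes\Omega^\bullet_\XX)^\Gamma$ with differential $d$, in which $P_m^*\otimes\Omega^e_\XX$ has degree $2m-1-e\ge2$. Letting $p$ vary, we regard $\phi$ and $\psi$ as $P^*$-valued. By Lemma \ref{lem:CS} they form a chain map $\kappa:C_\bullet(\fA)\to E$. It extends to a map of differential graded coalgebras
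\[
K=\sum_{l\ge0}\frac1{l!}\,\mu_l\circ\kappa^{\otimes l}\circ\Delta_l:\ C_\bullet(\fA)\longrightarrow S(E).
\]
Here $S(E)$ is the graded symmetric algebra, $\mu_l$ is its $l$-fold product, and $\Delta_l$ is the $l$-fold coproduct of $\Lambda^\bullet\fA$. A bar will indicate that the summand $\CC$ in degree $0$ is omitted, as in $\bar K:\bar C_\bullet(\fA)\to\bar S(E)$.

Write $E_\CC$ and $K_\CC$ for $E$ and $K$ in the case $\XX=\CC$, $\Gamma=1$. The vector field $d/dz$ acts by derivations on $C_\bullet(\g[z])$ and $S(E_\CC)$, and it commutes with $K_\CC$. Let $\bar K_\CC^{\mathrm{tr}}$ be the restriction of $\bar K_\CC$ to the kernels of $d/dz$.

\begin{Lemma}\label{lem:line}
The map $\bar K_\CC^{\mathrm{tr}}$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
The inclusion of constants $C_\bullet(\g)\to C_\bullet(\g[z])$ is a quasi-isomorphism by Lemmas \ref{lem:HS} and \ref{lem:local}. So is $\Lambda P^*\to S(E_\CC)$, by the Poincar\'e lemma. On constants, $K_\CC$ is dual to the transgression $\Lambda P\to C^\bullet(\g)$. Hence $K_\CC$ is a quasi-isomorphism by \eqref{eq:Hopf}.

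For $n\ge1$ the operator $\partial_{z_1}+\dots+\partial_{z_n}$ is surjective on polynomial forms on $\CC^n$, and it commutes with permutations. So $d/dz$ is surjective on $\bar C_\bullet(\g[z])$ and $\bar S(E_\CC)$. The claim now follows from the five lemma.
\end{proof}

We return to general $\XX$ and fix an admissible set $R$. For $N\ge1$ put
\[
E_N=\big(P^*\otimes(I^{N+1}\oplus I^N\Omega^1_\XX)\big)^\Gamma\subset E .
\]
On $\fA_N$ the values of $\phi$ vanish to order at least $3N$ on $\tR$, and those of $\psi$ to order at least $2N-1$. So $K$ maps $C_\bullet(\fA_N)$ into $S(E_N)$.

By the algebraic de Rham theorem, integration identifies $\Omega^1_\XX/dI$ with $H^1(\XX,\tR;\CC)$. Thus $W$ is the dual of $(P^*\otimes\Omega^1_\XX/dI)^\Gamma$. We place its part of polynomial degree $m$ in degree $2m-2$. Since $d$ is injective on $I$ and $d:I/I^{N+1}\to\Omega^1_\XX/I^N\Omega^1_\XX$ is bijective,
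\begin{equation}\label{eq:EN}
\text{the projection }E_N\to W^*\text{ is a quasi-isomorphism for every }N .
\end{equation}
For $\xi\in W$ we define $c_\xi=\xi\circ\psi\in C^\bullet(\fA)$. If $\gamma$ is a path from $x\in\tR$ to $x'\in\tR$, then
\begin{equation}\label{eq:cxi}
c_{\gamma\otimes p}=\int_\gamma\psi_p,\qquad \partial^*c_{\gamma\otimes p}=\phi_p(x')-\phi_p(x).
\end{equation}
In particular $c_\xi$ restricts to a cocycle on each congruence ideal.

\section{Cohomology of the congruence ideals}\label{sec:tower}

The aim of this section is the following result.

\begin{Theorem}\label{thm:tower}
For every admissible $R$, the map $\xi\mapsto c_\xi$ induces an isomorphism of graded algebras $S(W)\cong\varinjlim_NH^\bullet(\fA_N)$.
\end{Theorem}

Call an inverse system of complexes $(M^a)_{a\ge0}$ \emph{negligible} if for all $q$ and $a$ there is $a'\ge a$ such that $H_q(M^{a'})\to H_q(M^a)$ is zero. By the long exact sequence, an extension of two negligible systems is negligible. Two decreasing sequences of subspaces are \emph{interlaced} if each member of either one contains a member of the other. If two decreasing sequences of subcomplexes are interlaced in every degree and one is negligible, then so is the other.

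Let $M$ be the mapping cone of $\bar K$, and let $M(N)\subset M$ be the cone of $\bar C_\bullet(\fA_N)\to\bar S(E_N)$. We will show that the system $M(N)$ is negligible.

\subsection{The diagonal filtrations}

Let $\Omega^\bullet_n=(\Omega^\bullet_\XX)^{\otimes n}$ be the algebra of forms on $\XX^n$, and put $\Gamma_n=\Gamma^n\rtimes S_n$. We identify exterior and symmetric powers with spaces of invariant tensors. Then $M_q$ is a finite direct sum of \emph{pieces}
\[
(T\otimes\Omega^e_n)^{\Gamma_n},\qquad 1\le n\le q,\quad 0\le e\le n .
\]
The finite dimensional $\Gamma_n$-module $T$ is $\g^{\otimes n}$, with $e=0$, or a graded part of $(P^*)^{\otimes n}$, in both cases twisted by the sign character.

The bracket, $\phi$ and $\psi$ are built from products and derivatives. So each component of the differential of $M$ is the restriction to invariants of a finite sum of operators
\begin{equation}\label{eq:ops}
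\eta\otimes f^*d_{j_1}\cdots d_{j_r}\qquad(r\ge0).
\end{equation}
Here $\eta:T\to T'$ is linear, $d_j$ is the exterior derivative in the $j$th variable, and $f:\XX^l\to\XX^n$ is the diagonal map defined by a surjection $\{1,\dots,n\}\to\{1,\dots,l\}$. These sums depend only on $\g$ and $P$, not on $\XX$ or $\Gamma$.

For $k\ge0$ define the closed set
\[
Z_{n,k}=\{(x_1,\dots,x_n):\text{some }x_j\in\tR,\text{ or the }x_j\text{ lie in at most }k\text{ orbits of }\Gamma\}\subset\XX^n,
\]
and let $\cI_{n,k}$ be its radical ideal. Then $\cI_{n,0}=I^{\otimes n}$, and $\cI_{n,k}=0$ for $k\ge n$. A nonpositive power of such an ideal means the whole ring. Let $F^a_k\subset M$ be the sum, over all pieces, of the subspaces
\[
(T\otimes\cI_{n,k}^{\,a-e}\,\Omega^e_n)^{\Gamma_n}.
\]
We have $f^{-1}(Z_{n,k})=Z_{l,k}$, and $d_j$ raises $e$ by one while lowering the power of the ideal by at most one. So $F^a_k$ is a subcomplex. Moreover $F^0_k=M$ and $F^a_k\subset F^a_{k-1}$, and the sequences $F_0^a$ and $M(N)$ are interlaced in every degree.

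\subsection{Leading terms along a stratum}

Fix $k\ge1$ and $b\ge0$, and put
\[
Q^a=(F^a_{k-1}\cap F^b_k)/(F^a_{k-1}\cap F^{b+1}_k)\ \subset\ F^b_k/F^{b+1}_k .
\]
Let $B$ be the coordinate ring of $\YY^k/S_k$. Let $U\subset\YY^k/S_k$ be the open set of $k$-element subsets of $\YY\setminus R$, and let $\mf d\subset B$ be the ideal of its complement. The variety $U$ is affine, being the quotient by $S_k$ of the complement of a divisor in $\YY^k$.

Put $Z^\circ_n=Z_{n,k}\setminus Z_{n,k-1}$, which is empty for $n<k$. Recording the orbits of the coordinates gives a $\Gamma_n$-invariant map $Z^\circ_n\to U$. Since $\Gamma$ acts freely outside $\tR$, the set $Z^\circ_n$ is a disjoint union of copies of $Z^\circ_k$. Each is the image of $Z^\circ_k$ under a closed embedding
\begin{equation}\label{eq:iota}
\XX^k\to\XX^n,\qquad(x_1,\dots,x_k)\mapsto(\gamma_1x_{g(1)},\dots,\gamma_nx_{g(n)}),
\end{equation}
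with $\gamma_j\in\Gamma$ and $g:\{1,\dots,n\}\to\{1,\dots,k\}$ surjective. In particular $Z^\circ_n\to U$ is finite and \'etale.

For each piece consider the coherent sheaf on $Z_{n,k}$ given by the module
\[
\cH=T\otimes\big(\cI_{n,k}^{\,b-e}\,\Omega^e_n\big/\cI_{n,k}^{\,b-e+1}\,\Omega^e_n\big).
\]
It is zero if $e>b$. Otherwise its restriction to the smooth open subset $Z^\circ_n$ is the tensor product of $T$, the $(b-e)$th symmetric power of the conormal bundle, and $\Omega^e_n|_{Z^\circ_n}$. Let $\cN_q$ be the sum of the spaces $H^0(Z^\circ_n,\cH)^{\Gamma_n}$ over the pieces of $M_q$. This is a finitely generated projective $\cO_U$-module, and restriction gives a map $\sigma:F^b_k/F^{b+1}_k\to\cN$.

\begin{Lemma}\label{lem:lattice}
Fix $q$. The map $\sigma$ is injective on $Q^a_q$ for large $a$. There is a finitely generated $B$-submodule $L_q\subset\cN_q$, generating $\cN_q$ over $\cO_U$, such that the sequences $\sigma(Q^a_q)$ and $\mf d^aL_q$ are interlaced.
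\end{Lemma}
\begin{proof}
Taking $\Gamma_n$-invariants is exact and commutes with multiplication by ideals of $B$. So it suffices to treat one piece, before taking invariants, with a $\Gamma_n$-stable choice of $L$. Write $\cJ=\cI_{n,k-1}$.

By the Artin--Rees lemma, the modules $\cJ^{a-e}\Omega^e_n\cap\cI_{n,k}^{\,b-e}\Omega^e_n$ are interlaced with the modules $\cJ^a\cI_{n,k}^{\,b-e}\Omega^e_n$. So the $Q^a$ are interlaced with the $\cJ^a\cH$. The kernel of $\sigma$ on $\cH$ is killed by a power of $\cJ$. By Artin--Rees again, it meets $\cJ^a\cH$ trivially for large $a$. This proves the first claim.

Let $\tilde Z$ be the disjoint union of the closures of the components of $Z^\circ_n$, and let $\tilde\cO$ be its coordinate ring. By \eqref{eq:iota}, $\tilde Z$ is a disjoint union of copies of $\XX^k$, and $Z^\circ_n\to U$ extends to a finite map $\tilde Z\to\YY^k/S_k$ under which the preimage of $U$ is $Z^\circ_n$. Hence $L=\tilde\cO\,\sigma(\cH)$ is finitely generated over $B$, and it generates $H^0(Z^\circ_n,\cH)$ over $\cO_U$.

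The finite map $\tilde Z\to\XX^n$ is a closed embedding over the complement of $Z_{n,k-1}$. So the cokernel of $\cO_{\XX^n}\to\tilde\cO$ is killed by some power $\cJ^c$, and
\[
\cJ^{a+c}L\subset\cJ^a\sigma(\cH)\subset\cJ^aL .
\]
Finally, the ideals $\cJ\tilde\cO$ and $\mf d\tilde\cO$ both have zero set $\tilde Z\setminus Z^\circ_n$. Therefore the $\cJ^aL$ are interlaced with the $\mf d^aL$.
\end{proof}

\begin{Lemma}\label{lem:homotopy}
The module $\cN$ has an $\cO_U$-linear differential for which $\sigma$ is a chain map. This complex has an $\cO_U$-linear contracting homotopy.
\end{Lemma}
\begin{proof}
For a function $u$ and $\omega\in\cI_{n,k}^{\,b-e}\Omega^e_n$, the form $d_j(u\omega)-u\,d_j\omega$ lies in $\cI_{n,k}^{\,b-e}\Omega^{e+1}_n$. So $d_j$ induces a map of the sheaves $\cH$ that is linear over functions. The maps $f$ send $Z^\circ_l$ to $Z^\circ_n$ and commute with the projections to $U$. Hence the operators \eqref{eq:ops} induce $\cO_U$-linear maps on sections over the $Z^\circ_n$. By Lemma \ref{lem:lattice} the image of $\sigma$ generates $\cN$. So the sums of operators that define the differential of $M$ preserve $\cN$ and square to zero on it.

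The complex $\cN$ is bounded below and consists of finitely generated projective modules. By Nakayama's lemma and induction on the degree, it is contractible if its fibre at each point of $U$ is exact.

Fix a point of $U$ and lift it to $x_1,\dots,x_k\in\XX$. The group $\Gamma^n$ acts freely on the fibre of $Z^\circ_n\to U$, and each orbit contains exactly one point $x_g=(x_{g(1)},\dots,x_{g(n)})$ with $g$ surjective. The maps $f$ preserve the points of this form. So a piece contributes the $S_n$-invariants of $\bigoplus_g\cH|_{x_g}$ to the fibre of $\cN$.

Choose a local coordinate at each $x_i$. This gives coordinates $z_1,\dots,z_n$ at $x_g$, in which $Z^\circ_n$ is defined by the differences $z_j-z_{j'}$ with $g(j)=g(j')$. Then $\cH|_{x_g}$ is the space of $T$-valued $e$-forms on $\CC^n$ whose coefficients are homogeneous polynomials of degree $b-e$ in these differences. The operators \eqref{eq:ops} act on these forms by the same formulas as for the affine line.

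If we allowed arbitrary polynomial coefficients, we would obtain the part of the cone of $K$, for a disjoint union of $k$ lines, in which every line occurs. For this union $K=K_\CC^{\otimes k}$, because both sides are coalgebra maps and $\kappa$ vanishes on arguments supported on different lines. So that part is the cone of $\bar K_\CC^{\otimes k}$. A polynomial depends only on the differences if and only if it is invariant under the translations of each of the $k$ lines. Hence the direct sum over $b$ of the fibres of the complexes $\cN$ is the cone of $(\bar K^{\mathrm{tr}}_\CC)^{\otimes k}$. This is exact by Lemma \ref{lem:line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
We first show that $(Q^a)$ is negligible. Let $h$ be the homotopy of Lemma \ref{lem:homotopy}. Every element of $\cN_{q+1}$ is carried into $L_{q+1}$ by a power of $\mf d$, and $L_q$ is finitely generated. So there is $c$ with $h(\mf d^{a+c}L_q)\subset\mf d^aL_{q+1}$ for all $a$. Let $a$ be so large that $\sigma$ is injective on $Q^a_q$. By Lemma \ref{lem:lattice} there is $a'\ge a$ with $h\sigma(Q^{a'}_q)\subset\sigma(Q^a_{q+1})$. For a cycle $s\in Q^{a'}_q$, write $h\sigma(s)=\sigma(s')$ with $s'\in Q^a_{q+1}$. The boundary of $s'$ has the same image as $s$ under $\sigma$, so it equals $s$.

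By induction on $b$, the system $F^a_{k-1}/(F^a_{k-1}\cap F^b_k)$ is negligible for each fixed $b$. For $a'\ge a$ we have a factorisation
\[
F^{a'}_{k-1}/F^{a'}_k\longrightarrow F^{a'}_{k-1}/(F^{a'}_{k-1}\cap F^a_k)\longrightarrow F^a_{k-1}/F^a_k .
\]
Taking $b=a$, we see that the second map is zero on $H_q$ for large $a'$. So $(F^a_{k-1}/F^a_k)$ is negligible for every $k\ge1$, and by induction on $k$ so is $(F^a_0/F^a_k)$.

If $k>q$ and $a>q+1$, then $F^a_k$ vanishes in degrees at most $q+1$, and so $H_q(F^a_0)=H_q(F^a_0/F^a_k)$. Therefore $(F^a_0)$ is negligible, and so is $(M(N))$.

Dualising, we find that $K$ induces an isomorphism $\varinjlim H_q(S(E_N))^*\to\varinjlim H^q(\fA_N)$ for every $q$. By \eqref{eq:EN} the coalgebra maps $S(E_N)\to S(W^*)$ are quasi-isomorphisms. The graded dual of $S(W^*)$ is the algebra $S(W)$, and $\xi\in W$ pulls back to $c_\xi$.
\end{proof}

\section{Computation of the cohomology}

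\subsection{The case of finite dimensional coefficients}

Let $\fB$ be commensurable with $\fA$ and let $V$ be a finite dimensional $\fB$-module. Apply Lemma \ref{lem:congruence} to the annihilator of $V$ in $\fA\cap\fB$. After enlarging $R$ and $N$, we obtain
\begin{equation}\label{eq:level}
\fA_N\subset\fB\subset\fA_{-N},\qquad\fA_NV=0 .
\end{equation}
Fix any admissible $R$ for which \eqref{eq:level} holds with some $N\ge1$, and let $J\subset\oy$ be the ideal of $R$. For $i\ge2N$ the spaces $\fB_i=J^i\fB$ are ideals of $\fB$ that kill $V$, and they are interlaced with the congruence ideals. Put
\[
C^\bullet_R(\fB;V)=\varinjlim_iC^\bullet(\fB/\fB_i;V)\ \subset\ C^\bullet(\fB;V).
\]

Extend the functionals in a homogeneous basis of $W$ from regular to rational $1$-forms, in any way that respects the grading of $P^*$. Then $c_\xi=\xi\circ\psi$ is a cochain of $\fB$. Its coboundary $\xi\circ d\phi$ lies in $C^\bullet_R(\fB;\CC)$. Indeed, the value of $\phi$ lies in $P^*\otimes I$ as soon as one argument vanishes to sufficiently high order on $\tR$. We can therefore define a differential on $C^\bullet_R(\fB;V)\otimes S(W)$ by the Leibniz rule, with $\xi\mapsto\partial^*c_\xi$.

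\begin{Proposition}\label{prop:model}
The map
\[
C^\bullet_R(\fB;V)\otimes S(W)\to C^\bullet(\fB;V),\qquad u\otimes\xi_1\cdots\xi_l\mapsto u\wedge c_{\xi_1}\wedge\dots\wedge c_{\xi_l},
\]
is a quasi-isomorphism.
\end{Proposition}
\begin{proof}
Filter the source by the degree of $u$. On the target, say that an $n$-cochain has filtration at least $r$ if, for some $i$, it vanishes whenever $n-r+1$ of its arguments lie in $\fB_i$. This is the union of the Hochschild--Serre filtrations \cite{HS} of the ideals $\fB_i$. Both filtrations are finite in each degree, and the map respects them.

The first page for the source is $C^r_R(\fB;V)\otimes S(W)$. Since direct limits are exact, the first page for the target is $C^r_R(\fB;V)\otimes\varinjlim_iH^\bullet(\fB_i)$. The map between them is induced by restricting the $c_\xi$ to the $\fB_i$. It is an isomorphism by Theorem \ref{thm:tower}.
\end{proof}

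\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:model}, the space $H^n(\fB;V)$ has at most countable dimension. It is also the full dual of $H_n(\fB;V^*)$. So both are finite dimensional.

Put $\fB^0=0$, and for $j\ge1$ let $\fB^j$ be the finite dimensional space of elements of $\fB$ with poles of order at most $j$ on $\mathcal S$. This is a filtration of Lie algebras. Let $\mf m=\bigoplus_{j\ge1}\mf m_j$ be the associated graded algebra. For $j\ge2$, leading coefficients embed $\mf m_j$ in $\bigoplus_s(\g\otimes z_s^{-j})^{\Gamma_s}$, where $s$ runs over representatives of $\mathcal S/\Gamma$ and $z_s$ is a linearising coordinate. As $\fB\supset\fA_N$, the Riemann--Roch theorem and averaging show that this is onto for all $j\ge j_0$, with some $j_0\ge2$. Thus
\[
\mf m_{\ge j_0}\cong\bigoplus_s\big(\g\otimes z_s^{-j_0}\CC[z_s^{-1}]\big)^{\Gamma_s}.
\]
Each summand has finite codimension in an aLia on the affine line, so the first paragraph applies to it. By the K\"unneth formula and the Hochschild--Serre spectral sequence, every $H_n(\mf m)$ is finite dimensional.

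Since $\mf m$ is positively graded, it has a homogeneous presentation with $\dim H_1(\mf m)$ generators and $\dim H_2(\mf m)$ relations. Lift the generators to $\fB$. The resulting map from the free Lie algebra is onto in each step of the filtration, so the associated graded of its kernel is the ideal of relations of $\mf m$. By induction on the degree, lifts of the finitely many relations generate this kernel.

In the same way, the minimal graded free resolution of $\CC$ over $U(\mf m)=\operatorname{gr}U(\fB)$ lifts term by term to a filtered free resolution over $U(\fB)$. Its ranks are the numbers $\dim H_n(\mf m)$.
\end{proof}

We now take $\fB=\fA$. For $y\in R$ let $V_y$ be a finite dimensional $\fp_y$-module that is killed by some $(\fp_y)_{\ge N}$ and is semisimple over $\fk_y$. Then $V=\bigotimes_yV_y$ is an $\fA$-module by \eqref{eq:jets}. By Lemma \ref{lem:local}, classes in $H^\bullet(\fp_y,\fk_y;V_y)$ pull back to $\fA$.

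\begin{Proposition}\label{prop:product}
We have $H^\bullet(\fA)\cong\Lambda(\coker\beta)\otimes S(\ker\beta)$ as graded algebras, and the cup product is an isomorphism
\[
H^\bullet(\fA)\otimes\bigotimes_{y\in R}H^\bullet(\fp_y,\fk_y;V_y)\longrightarrow H^\bullet(\fA;V).
\]
\end{Proposition}
\begin{proof}
Put $\fk_R=\fA/\fA_1=\bigoplus_{y\in R}\fk_y$, so that $P(\fk_R)$ is the target of $\beta$. By \eqref{eq:cxi}, $\partial^*c_\xi$ is the pullback to $\fA$ of the transgression of $\beta(\xi)$. Thus
\[
\mathcal M=\Lambda P(\fk_R)\otimes S(W),\qquad\text{with differential }\xi\mapsto\beta(\xi),
\]
is a differential graded subalgebra of $C^\bullet_R(\fA;\CC)\otimes S(W)$. It is the Koszul complex of a linear map, and its cohomology is $\Lambda(\coker\beta)\otimes S(\ker\beta)$.

Using \eqref{eq:jets}, put $\mathcal C=\varinjlim_NC^\bullet(\fA/\fA_N,\fk_R;V)$. Multiplication gives a chain map
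\[
\mathcal M\otimes\mathcal C\longrightarrow C^\bullet_R(\fA;V)\otimes S(W).
\]
Filter both sides by the number of factors from $W$. The associated graded map is a quasi-isomorphism by Lemma \ref{lem:HS}, and hence so is the map itself. By Proposition \ref{prop:model} we obtain $H^\bullet(\fA;V)=H^\bullet(\mathcal M)\otimes H^\bullet(\mathcal C)$.

By the K\"unneth formula and Lemma \ref{lem:local}, $H^\bullet(\mathcal C)=\bigotimes_yH^\bullet(\fp_y,\fk_y;V_y)$. For trivial $V$ this is $\CC$, so the algebra map $\mathcal M\to C^\bullet(\fA)$ is a quasi-isomorphism. Both claims follow.
\end{proof}

\begin{Remark}
By Lemmas \ref{lem:congruence} and \ref{lem:local}, every simple finite dimensional $\fA$-module is a tensor product of simple $\fk_y$-modules, in agreement with \cite{NSS}. For two such modules, Proposition \ref{prop:product} gives
$\Ext^\bullet_\fA(V,V')\cong H^\bullet(\fA)\otimes\bigotimes_y\Hom_{\fk_y}(H_\bullet(\fn_y)\otimes V_y,V'_y)$.
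\end{Remark}

\subsection{The case of trivial coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first isomorphism is part of Proposition \ref{prop:product}. For the second we use the graph $\Xi$ of Section \ref{sec:setting}. Let the chosen lift of an edge $\epsilon$ run from $x_\epsilon$ to $x'_\epsilon$. Let $G_R$ be the group of equivariant maps $\tR\to G$. It is a reductive group with Lie algebra $\fk_R$.

The group $\cG$ is homotopy equivalent to the group of equivariant maps $\tilde\Xi\to G$. Such a map consists of an element $g\in G_R$ and, for each $\epsilon$, a path from $g(x_\epsilon)$ to $g(x'_\epsilon)$. So $\cG$ is the homotopy fibre of
\[
G_R\to\prod_\epsilon G,\qquad g\mapsto\big(g(x_\epsilon)^{-1}g(x'_\epsilon)\big)_\epsilon .
\]
A complex reductive group with Lie algebra $\fk$ has $\pi_{2m}\otimes\CC=0$ and $\pi_{2m-1}\otimes\CC=P_m(\fk)^*$ for $m\ge1$, naturally with respect to homomorphisms. In view of \eqref{eq:W}, the map above induces the transpose of $\beta$ on homotopy groups. The long exact sequence gives
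\[
\pi_{2m-1}(\cG_0)\otimes\CC=(\coker\beta)_m^*\quad(m\ge1),\qquad\pi_{2m-2}(\cG_0)\otimes\CC=(\ker\beta)_m^*\quad(m\ge2).
\]
The cohomology of a connected H-space of finite rational type is the free graded commutative algebra on the dual of its rational homotopy \cite[Appendix]{MM}. This completes the proof.
\end{proof}

\subsection{The case of adjoint coefficients}

We begin with a local computation, in the notation of Section \ref{sec:local}. Closely related results for maximal nilpotent subalgebras of affine Lie algebras are due to Feigin and Fialowski, see \cite{Fi}.

\begin{Lemma}\label{lem:localadjoint}
We have $H^0(\fp,\fk;\fp)=0$. The $\CC[t]$-module $H^1(\fp,\fk;\fp)$ is free of rank one, generated by $\partial_t$ if $\fk=\g$ and by $t\partial_t$ otherwise. For $j\ge2$ we have $H^j(\fp,\fk;\fp)\cong\Hom_\fk(H_j(\fn),\fk)$.
\end{Lemma}
\begin{proof}
We first take coefficients in $\fl$. Graded $\CC[t,t^{-1}]$-modules are free. So the cohomology of $D^\bullet(\fl)$ is free, and its fibre at $t=1$ is $H^\bullet(\fp,\fk;\g)$, where $\fp$ acts on $\g$ through evaluation at $z=1$. Apply Proposition \ref{prop:product} to the aLia $\fp$ with $R=\{0,1\}$, and compare with Lemma \ref{lem:HS}:
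\[
H^\bullet(\fk)\otimes H^\bullet(\fp,\fk;\g)\cong H^\bullet(\fp;\g)\cong H^\bullet(\fp)\otimes\Hom_\g(H_\bullet(z\g[z]),\g).
\]
Here $H^\bullet(\fp)=H^\bullet(\fk)$, and the last factor is one dimensional and lies in degree $1$ by Lemma \ref{lem:adjointsummands}. So $H^\bullet(\fp,\fk;\fl)$ has rank one and lies in degree $1$. The homogeneous cocycle $t\partial_t$ is not a coboundary, since it is not $\CC[t]$-linear. It is therefore a generator.

Next consider a homogeneous $\fk$-map from the summand of $H_j(\fn)$ with lowest weight $\lambda_w$ to $\fl$. If it is nonzero, it sends the lowest weight vector to a vector of weight $\alpha=\lambda_w+s\delta$, and its degree has the sign of $s$. For a negative root $\alpha$ the left side of \eqref{eq:norm} is negative. For a positive root it is nonnegative, because either $(\alpha|\alpha)=0$ or $2(\varrho|\alpha)/(\alpha|\alpha)$ is the height of a positive coroot. Thus maps into $\fl_{<0}$ have negative degree, and maps into $\fn$ have nonnegative degree.

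It follows that $D^\bullet(\fp)$ and $D^\bullet(\fl)$ agree in nonnegative degrees, where the cohomology is $\CC[t]\,t\partial_t$. The part of $D^j(\fp)$ of negative degree is zero for $j=0$ and is $\Hom_\fk(H_j(\fn),\fk)$ for $j\ge1$. The differential vanishes on this part, since it takes values in $D^\bullet(\fn)$. For $j=1$, Lemma \ref{lem:adjointsummands} shows that this part is zero unless $\fk=\g$. In that case it has dimension one and is spanned by the class of $\partial_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adjoint}]
By Theorem \ref{thm:finite}, $H^\bullet(\fA;\fA)$ is computed by an $\oy$-linear complex whose terms are finite sums of copies of $\fA$. So each $H^n(\fA;\fA)$ is a finitely generated $\oy$-module, and its completion at $y$ is $\varprojlim_iH^n(\fA;\fp_y/t^i\fp_y)$. Likewise $D^\bullet(\fp_y)$ is a complex of finitely generated free $\CC[t]$-modules. Choose $R$ containing $y$. Proposition \ref{prop:product} is natural in $V_y$, and in the limit it identifies the completion of $H^\bullet(\fA;\fA)$ at $y$ with
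\begin{equation}\label{eq:completion}
H^\bullet(\fA)\otimes H^\bullet(\fp_y,\fk_y;\fp_y)\otimes_{\CC[t]}\CC[[t]].
\end{equation}
By Lemma \ref{lem:localadjoint}, the torsion submodule of $H^\bullet(\fA;\fA)$ is therefore $H^\bullet(\fA)\otimes\bigoplus_{j\ge2}\cT^j$.

A vector field in $\cT^1$ lifts to an invariant rational vector field on $\XX$. Local expansion shows that it preserves $\fA$, so it defines a derivation. The cup product now gives an $\oy$-linear map $H^\bullet(\fA)\otimes\cT^1\to H^\bullet(\fA;\fA)$. By Lemma \ref{lem:localadjoint}, its completion at $y$ is an isomorphism onto the summand of \eqref{eq:completion} that comes from $H^1(\fp_y,\fk_y;\fp_y)$. As this holds for all $y$, the map is an isomorphism onto a complement of the torsion submodule.

The statements about $\cT^j$ for $j\ge2$ follow from Lemma \ref{lem:adjointsummands}. If these spaces vanish, then $H^2(\fA;\fA)=H^1(\fA)\otimes\cT^1$, and $\cT^1\ne0$. This gives the last claim.
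\end{proof}

\subsection{Summary in low degrees}

Let $\mf z$ be the direct sum of the centres of the $\fk_y$, and let $R_{\mathrm{ab}}$ be the set of points $y$ at which $\fk_y$ is abelian.

\medskip\noindent\textbf{The abelianisation.}
Since $P_1(\g)=0$, we have $H^1(\fA)=\mf z^*$. So $\fA$ is perfect if and only if every $\fk_y$ is semisimple. For a faithful action on $\mf{sl}_2$ we recover the count of branch points observed in \cite{KLO}, now in any genus.

\medskip\noindent\textbf{Central extensions.}
The space $P_2(\g)$ is spanned by the Killing form $(\cdot,\cdot)$. This form is $\Gamma$-invariant, and its class in $P_2(\fk_y)$ is zero exactly when $\fk_y$ is abelian. Hence
\[
H^2(\fA)\cong\Lambda^2\mf z^*\oplus H_1(\YY,R_{\mathrm{ab}};\CC).
\]
A relative cycle $\gamma$ corresponds to the cocycle $\int_\gamma\big((a,db)-(b,da)\big)$, whose integrand descends to $\YY$. Besides the familiar loops, paths between points of $R_{\mathrm{ab}}$ give central extensions. If $\fA$ is perfect, the kernel of its universal central extension is $H^1(\YY;\CC)$.

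\medskip\noindent\textbf{Derivations and deformations.}
We have $\operatorname{Der}\fA=\fA\rtimes\cT^1$ and $H^2(\fA;\fA)\cong(\mf z^*\otimes\cT^1)\oplus\cT^2$. A character $\chi$ and a vector field $v$ give the infinitesimal deformation $[a,b]+\varepsilon\big(\chi(a)v(b)-\chi(b)v(a)\big)$.

\section{Discussion}

Theorem \ref{thm:main} shows that the ring $H^\bullet(\fA)$ does not depend on the complex structure of $\XX$. In particular it cannot distinguish the members of the family $\mf S_\tau$.

Section \ref{sec:tower} reduces the global computation to Lemma \ref{lem:line}, a statement about the affine line. For equivariant map algebras on varieties of higher dimension one would first need the homology of $\g[z_1,\dots,z_n]$. The description of the cohomology of $\g\otimes A$ by free generators is known to fail for general commutative algebras $A$, see \cite[Section 1]{FGT}.

Two questions remain for curves. We have not determined whether the deformations in $\cT^2$, which require an outer automorphism in a stabiliser, always extend to families of aLias. Also, Theorem \ref{thm:finite} proves that finite presentations exist but does not produce minimal ones. Relations of Dolan--Grady type, read off from the graph $\Xi$ and the algebras $\fk_y$, would be useful in applications to integrable systems.

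\begin{thebibliography}{99}
\small
\bibitem{Ca} F. Calegari, The stable homology of congruence subgroups, \emph{Geom. Topol.} 19 (2015).
\bibitem{De} P. Deligne, Cohomologie \`a support propre et construction du foncteur $f^!$, appendix to R. Hartshorne, \emph{Residues and Duality}, Lecture Notes in Math. 20, Springer, 1966.
\bibitem{DKL} D. Duffield, V. Knibbeler and S. Lombardo, Wild local structures of automorphic Lie algebras, \emph{Algebr. Represent. Theory} 27 (2024).
\bibitem{Fi} A. Fialowski, Cohomology of nilpotent subalgebras of affine Lie algebras, \emph{Proc. Amer. Math. Soc.} 122 (1994).
\bibitem{FS} A. Fialowski and M. Schlichenmaier, Global geometric deformations of current algebras as Krichever--Novikov type algebras, \emph{Comm. Math. Phys.} 260 (2005).
\bibitem{FGT} S. Fishel, I. Grojnowski and C. Teleman, The strong Macdonald conjecture and Hodge theory on the loop Grassmannian, \emph{Ann. of Math.} 168 (2008).
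\bibitem{Fu} D. B. Fuks, \emph{Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, 1986.
\bibitem{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, \emph{Invent. Math.} 34 (1976).
\bibitem{GHV} W. Greub, S. Halperin and R. Vanstone, \emph{Connections, Curvature, and Cohomology}, Vol. III, Academic Press, 1976.
\bibitem{HK} B. Hennion and M. Kapranov, Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras, \emph{J. Amer. Math. Soc.} 36 (2023).
\bibitem{HS} G. Hochschild and J.-P. Serre, Cohomology of Lie algebras, \emph{Ann. of Math.} 57 (1953).
\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.
\bibitem{Kas} C. Kassel, K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra, \emph{J. Pure Appl. Algebra} 34 (1984).
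\bibitem{Kn} V. Knibbeler, A uniform construction of Chevalley normal forms for automorphic Lie algebras on the Riemann sphere, arXiv:2503.17801.
\bibitem{KLO} V. Knibbeler, S. Lombardo and C. Oelen, A classification of automorphic Lie algebras on complex tori, arXiv, May 2024.
\bibitem{KLS} V. Knibbeler, S. Lombardo and J. A. Sanders, Higher-dimensional automorphic Lie algebras, \emph{Found. Comput. Math.} 17 (2017).
\bibitem{KS} I. M. Krichever and O. K. Sheinman, Lax operator algebras, \emph{Funct. Anal. Appl.} 41 (2007).
\bibitem{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Birkh\"auser, 2002.
\bibitem{LR} P. Lecomte and C. Roger, Rigidity of current Lie algebras of complex simple type, \emph{J. London Math. Soc.} 37 (1988).
\bibitem{LM} S. Lombardo and A. V. Mikhailov, Reduction groups and automorphic Lie algebras, \emph{Comm. Math. Phys.} 258 (2005).
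\bibitem{LO} S. Lombardo and C. Oelen, Normal forms of elliptic automorphic Lie algebras and Landau--Lifshitz type of equations, arXiv:2412.20482.
\bibitem{LS} S. Lombardo and J. A. Sanders, On the classification of automorphic Lie algebras, \emph{Comm. Math. Phys.} 299 (2010).
\bibitem{MM} J. Milnor and J. Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} 81 (1965).
\bibitem{NSsurvey} E. Neher and A. Savage, A survey of equivariant map algebras with open problems, arXiv:1211.1024.
\bibitem{NSext} E. Neher and A. Savage, Extensions and block decompositions for finite-dimensional representations of equivariant map algebras, \emph{Transform. Groups} 20 (2015).
\bibitem{NSS} E. Neher, A. Savage and P. Senesi, Irreducible finite-dimensional representations of equivariant map algebras, \emph{Trans. Amer. Math. Soc.} 364 (2012).
\bibitem{Sl} W. Slofstra, Twisted strong Macdonald theorems and adjoint orbits, \emph{J. Algebra} 449 (2016).
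\bibitem{St} J. V. Stokman, Generalized Onsager algebras, arXiv:1810.07408.
\bibitem{Te} C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve, \emph{Invent. Math.} 134 (1998).
\end{thebibliography}

\end{document}
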